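\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\bigskip\noindent{\bf #1}\par\medskip}

\begin{document}
\title{Book--cycle Ramsey numbers with large spines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The book $B_n^{(k)}$ is the join of a clique $K_k$ and $n$ independent vertices. Lin and Peng proved that $r(B_n^{(k)},C_n)=(k+1+o_k(1))n$ for fixed $k$. We show that
\[
r(B_n^{(k)},C_n)=(k+1)(n-1)+1
\]
whenever $k\ge3$ and $n\ge C\log k/\log\log k$. This range is best possible up to the absolute constant $C$. More generally, we prove that $r(B_n^{(k)},C_m)\le\max\{2(n+k)-1,\,n+k(m-1)\}$ for every $n$ and every $m\ge C\log k/\log\log k$. The case $n=1$ is the cycle--complete theorem of Keevash, Long and Skokan, and for odd $m$ the bound is always within $m-2$ of the truth. For odd $m\le k^{1/6}$ in the same range, we determine $r(B_n^{(k)},C_m)$ exactly for every $n$.
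\end{abstract}

\section{Introduction}

Given graphs $H_1$ and $H_2$, the Ramsey number $r(H_1,H_2)$ is the least $N$ such that every graph on $N$ vertices contains $H_2$ or has $H_1$ in its complement. The book $B_n^{(k)}$ is obtained from a clique $K_k$, called the {\it spine}, by adding $n$ vertices and joining each of them to the whole spine. Rousseau and Sheehan \cite{rs} proved that $r(B_n^{(k)},T)=(k+1)(n-1)+1$ for every tree $T$ on $n$ vertices.

The corresponding problem for the cycle $C_m$ is harder. Faudree, Rousseau and Sheehan \cite{frs} singled out the case where $m$ is odd and close to $n$. Lin and Peng \cite{lp} settled this case for $k=2$ and large $n$, and for fixed $k\ge3$ they used the regularity method to obtain
\begin{equation}\label{lp}
r(B_n^{(k)},C_n)=(k+1+o_k(1))n.
\end{equation}
Following work of Allen, \L uczak, Polcyn and Zhang \cite{alpz} on stars, Hu, Lin, \L uczak, Ning and Peng \cite{hu} treated $k=2$ when $m$ is large and linear in $n$. Lin and Song \cite{ls} studied general $k$ for even $m$. In particular, they showed that the number in \eqref{lp} equals $(k+1)(n-1)+1$ when $n$ is even and exceeds a polynomial in $k$. For fixed $k$ and fixed odd $m$, Liu and Li \cite{ll} proved that $r(B_n^{(k)},C_m)=2(n+k)-1$ for large $n$.

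In all of these results the spine is fixed or much smaller than the cycle. Far more is known for $B_1^{(k)}=K_{k+1}$. Keevash, Long and Skokan \cite{kls} proved that $r(K_{k+1},C_m)=k(m-1)+1$ as soon as $m\ge C\log k/\log\log k$, which for large $m$ is a condition of the form $k\le m^{cm}$. Our first result extends their theorem to books with any number of pages.

\begin{thm}\label{t1}
There is an absolute constant $c>0$ such that, for all $m\ge1/c$, $1\le k\le m^{cm}$ and $n\ge1$,
\[
r(B_n^{(k)},C_m)\le\max\{2(n+k)-1,\ n+k(m-1)\}.
\]
\end{thm}

Write
\begin{equation}\label{pq}
n-1=p(m-1)+q,\qquad 0\le q\le m-2.
\end{equation}
The disjoint union of $p+k$ copies of $K_{m-1}$ gives $r(B_n^{(k)},C_m)\ge n+k(m-1)-q$. For odd $m$, the graph $K_{n+k-1,n+k-1}$ gives $r(B_n^{(k)},C_m)\ge2(n+k)-1$. So for odd $m$ the error in Theorem \ref{t1} is at most $q$. Taking $m=n$, of either parity, we obtain the exact form of \eqref{lp}.

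\begin{cor}\label{cor}
There is an absolute constant $C$ such that, for all $k\ge3$ and $n\ge C\log k/\log\log k$,
\[
r(B_n^{(k)},C_n)=(k+1)(n-1)+1.
\]
\end{cor}

Indeed, the hypothesis gives $n\ge C$ and $n\log n\ge\frac C2\log k$, so we may take $C=2/c$.

\medskip\noindent
{\bf Remark 1.} The ranges in Theorem \ref{t1} and Corollary \ref{cor} are best possible up to the constants. By \cite{kls}, we have $r(K_k,C_m)>k\log k$ if $\epsilon>0$ is fixed, $k$ is large and $3\le m\le(1-\epsilon)\log k/\log\log k$.

\medskip
Our second result removes the error term when the spine is large. The answer involves two further extremal graphs. With $p$ and $q$ as in \eqref{pq}, put
\[
\sigma=\Big\lfloor\frac{p+q}{m-2}\Big\rfloor,\qquad
b=\begin{cases}
0&\text{if }\sigma=0,\\
\min\big\{q,\ \max\{\sigma,\frac{m-1}2\}\big\}&\text{if }\sigma\ge1.
\end{cases}
\]

\begin{thm}\label{t2}
There is an absolute constant $c>0$ such that, for all odd $m\ge1/c$, $m^6\le k\le m^{cm}$ and $n\ge1$,
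\[
r(B_n^{(k)},C_m)=\max\{2(n+k)-1,\ (p+k)(m-1)+b+1\}.
\]
\end{thm}

\noindent
{\bf Remark 2.} The lower bound in Theorem \ref{t2} holds for every $k$, and $b=q$ when $n\ge m^3$. Hence, for odd $m$ and all $k\le m^{cm}$, equality holds in Theorem \ref{t1} whenever $n\ge\min\{km,m^3\}$. When $k<m^6$ and $n$ is smaller than this, we do not determine the exact value in general.

\medskip
We borrow several ideas. The use of tree layers and of expanding independent sets goes back to Erd\H{o}s, Faudree, Rousseau and Schelp \cite{efrs}, and our layer argument follows Verstra\"ete \cite{ver}. The plan of finding small flexible subgraphs and linking them along a cycle of an auxiliary graph comes from \cite{kls}, and dense subgraphs are handled as in \cite{alpz}. The main new difficulty is that, unlike in \cite{kls}, the graph may have an independent set on almost half of its vertices, so it may be close to bipartite.

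We write $|H|$ for the order of a graph $H$ and $\delta(H)$ for its minimum degree. For $X\subseteq V(H)$, let $N_H[X]$ consist of $X$ and all its neighbors, and let $\partial_HX=N_H[X]\setminus X$. We omit the subscript for the host graph $G$. We identify a vertex set $X$ of $G$ with the subgraph it induces, and $\alpha(X)$ denotes its independence number. Throughout, $M=m-1$.

Section 2 collects our tools. Section 3 proves a decomposition lemma and derives both theorems from it.

\section{Preliminaries}

We fix
\[
\eta=10^{-6},\quad A=10^9,\quad R=4A/\eta,\quad g=6R+2,\quad \gamma=\frac1{20(g+2)},
\]
and take $c$ sufficiently small in terms of these numbers. We always assume $m\ge1/c$, so $m$ is large. Implied constants are absolute.

\subsection{Cycles in dense graphs}

\begin{lem}\label{dense}
Let $F$ be a graph with minimum degree $\delta\ge3$.

{\rm(i) (Bondy \cite{bon})} If $\delta\ge|F|/2$, then $F$ has cycles of all lengths from $3$ to $|F|$ or is a balanced complete bipartite graph.

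{\rm(ii) (Voss and Zuluaga \cite{vz})} If $F$ is $2$-connected and $|F|>2\delta$, then $F$ has an even cycle of length at least $2\delta$. If moreover $F$ is not bipartite, then it has an odd cycle of length at least $2\delta-1$.

{\rm(iii) (Gould, Haxell and Scott \cite{ghs})} For each $\epsilon>0$ there is $K=K(\epsilon)$ with the following property. If $|F|\ge K$, $\delta\ge\epsilon|F|$ and $F$ contains $C_L$, then $F$ contains $C_\ell$ for all $\ell\equiv L\pmod2$ with $K\le\ell\le L-K$.

{\rm(iv) (Williamson \cite{wil})} If $\delta\ge|F|/2+1$, then any two vertices are joined by paths of all lengths from $2$ to $|F|-1$.

{\rm(v) (P\'osa \cite{pos})} If $\delta\ge(|F|+d)/2$, then every matching with $d$ edges lies on a Hamilton cycle.
\end{lem}

Parts (i)--(iii) immediately give the following.

\begin{fact}\label{f1}
Let $\ell\in\{m-2,m\}$, and let $F$ be $2$-connected with $\ell\le|F|\le Am$ and $\delta(F)\ge0.55m$. Then $F$ contains $C_\ell$, unless $\ell$ is odd and $F$ is bipartite.
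\end{fact}

A {\it core} is a nonempty vertex set $Q$ with $|Q|\le M$ and $\delta(Q)\ge0.55m$. Lemma \ref{dense}(iv) applies to every core. A {\it cherry} on $Q$ is a path of length two whose ends are in $Q$ and whose middle vertex, the {\it apex}, is not.

\begin{fact}\label{f2}
In a $C_m$-free graph the following hold.

{\rm(i)} Two disjoint cores are not joined by two disjoint edges.

{\rm(ii)} If there are $d$ disjoint cherries on a core $Q$, then $|Q|+d\le M$.
\end{fact}
\begin{pf}
Part (i) follows from Lemma \ref{dense}(iv). If (ii) fails, take $m-|Q|$ of the cherries and replace each by an edge between its ends. As $\delta(Q)\ge m/2$, Lemma \ref{dense}(v) gives a Hamilton cycle of $Q$ through these edges. Restoring the cherries gives a $C_m$.
\end{pf}

\subsection{Cycles in sparse graphs}

\begin{lem}\label{sparse}
Let $F$ be a graph.

{\rm(i) (Bondy and Simonovits \cite{bs}, Verstra\"ete \cite{ver})} Suppose that $F$ consists of a cycle and a chord and is not bipartite. For every partition of $V(F)$ into two nonempty parts, there are paths of all lengths from $1$ to $|F|-1$ with ends in different parts.

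{\rm(ii) (Brandt, Broersma, Diestel and Kriesell \cite{bbdk}, using P\'osa's rotations)} If $\delta(F)\ge2$, then there is a nonempty set $S$ such that $|N_F[S]|\le3|S|$ and some cycle contains all of $N_F[S]$.

{\rm(iii) (Keevash, Long and Skokan \cite{kls})} If $a\ge2$, $\lambda>1$ and $F$ has average degree at least $16\lambda a$, then $F$ has a cycle with length in $[a,a+2\log_\lambda|F|]$.

{\rm(iv) (Alon, Hoory and Linial \cite{ahl})} If $F$ has average degree $d\ge2$ and girth greater than $2i$, where $i$ is an integer, then $|F|\ge(d-1)^i$.

{\rm(v) (Gallai and Milgram \cite{gm})} $F$ has a path with at least $|F|/\alpha(F)$ vertices.
\end{lem}

Put $u=\lceil m^{0.9}\rceil$. A {\it fan} consists of a path on $u$ vertices, the {\it rim}, and $g$ further vertices, the {\it centers}, each adjacent to the whole rim. A {\it layer} in $G$ is a set of vertices which all have the same depth, less than $m/2$, in some rooted tree contained in $G$.

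\begin{lem}\label{layer}
Let $L$ be a layer in a $C_m$-free graph. Then $\alpha(L)\ge|L|/m$. If $L$ contains no fan, then $\alpha(L)\ge|L|/m^{1-\gamma}$.
\end{lem}
\begin{pf}
Let $d\in\{m,m^{1-\gamma}\}$ and suppose $\alpha(L)<|L|/d$. Take an independent set $J\subseteq L$ which is maximal subject to $|N_L[J]|\le d|J|$. Then $F=L\setminus N[J]$ is nonempty, and $|N_F[I]|>d|I|$ for each nonempty independent $I\subseteq F$. Let $S$ and the cycle $C$ be given by Lemma \ref{sparse}(ii) for $F$. Each vertex of $S$ has more than $d-1$ neighbors on $C$, and $\alpha(S)<|N_F[S]|/d<|S|/2$. Hence $C$ together with a suitable chord is not bipartite.

In the tree defining $L$, let $w$ be the deepest common ancestor of $V(C)$, and let $h<m/2$ be its distance to $V(C)$. Split $V(C)$ into the vertices below one child of $w$ and the rest, with both parts nonempty. If $|C|\ge m$, then Lemma \ref{sparse}(i) gives a path of length $m-2h$ between the parts, and it closes through $w$ to a $C_m$. Therefore $d<|N_F[S]|\le|C|<m$. This is impossible for $d=m$.

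Let $d=m^{1-\gamma}$. Now $|S|>d/3$ and $\alpha(S)<m/d$. By averaging, some $g$ vertices of $N_F[S]$ have at least $\frac d3(\frac d{2m})^g$ common neighbors in $S$. By Lemma \ref{sparse}(v), these common neighbors contain a path with $\Omega(m^{1-(g+2)\gamma})\ge u$ vertices. So $L$ contains a fan.
\end{pf}

\begin{lem}\label{girth}
Let $G$ be $C_m$-free with $|G|\le m^8$. Let $Q_1,\dots,Q_s,Y_1,\dots,Y_\ell$ be disjoint sets, where each $Q_i$ is a core and each $Y_j$ is a core or a single vertex. Let $E$ be a set of edges, each joining some $Q_i$ to some $Y_j$, such that no two join the same pair of sets or share a vertex of $\bigcup Q_i$. Then $|E|\le1.1(s+\ell)$.
\end{lem}
\begin{pf}
Regard $E$ as a bipartite graph on the $s+\ell$ sets, and suppose that it has a cycle of length $2i\le m/3$. In $G$ we can cross each $Y_j$ on this cycle by a path of length $0$ or $2$, and each $Q$-set on it by a path of any length in $[2,0.55m]$. Since $i\ge2$ and $6i\le m$, we get a $C_m$. So the girth exceeds $m/3$, and Lemma \ref{sparse}(iv) bounds the average degree by $2.2$.
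\end{pf}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

The complement of an $N$-vertex graph $G$ contains no $B_n^{(k)}$ if and only if $|N[I]|\ge N-n+1$ for every independent $k$-set $I$. This motivates the following definition. A $C_m$-free graph $G$ on $N$ vertices is {\it $(k,D)$-admissible} if
\[
1\le k\le m^{cm},\qquad 0.9km\le D\le N,\qquad D>N/2+k,
\]
and $|N[I]|\ge D$ for every independent $k$-set $I$. Such a set has $|\partial I|>N/2$. Hence
\begin{equation}\label{P}
\partial I\cap\partial I'\ne\emptyset\quad\text{for any two independent $k$-sets $I$ and $I'$.}
\end{equation}

\subsection{A decomposition of admissible graphs}

In this subsection $G$ is $(k,D)$-admissible and has $N$ vertices. A nonempty induced subgraph $H$ is a {\it $\beta$-expander} if $|N_H[I]|\ge\beta N|I|/k$ for every independent $I\subseteq V(H)$ with $|I|\le k$.

\begin{lem}\label{clean}
Let $H$ be a $\beta$-expander, and let $W\subseteq V(H)$ satisfy $|W|\le\beta N/4$ and $|W|<|H|/2$. Then $H-W$ contains a $\frac\beta2$-expander.
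\end{lem}
\begin{pf}
Put $\theta=\beta N/k$. Take an independent set $J$ in $H-W$ which is maximal subject to $|N_{H-W}[J]|\le\min\{\theta|J|/2,|W|\}$. The graph $H'=H-W-N_{H-W}[J]$ is nonempty. Suppose that it has an independent set $I$ with $|I|\le k$ and $|N_{H'}[I]|<\theta|I|/2$. Put $y=|N_{H-W}[J\cup I]|$. Then
\[
|N_H[J\cup I]|\le y+|W|<2|W|+\beta N/2\le\beta N,
\]
so $|J\cup I|<k$. Thus $2y<\theta|J\cup I|\le y+|W|$, which contradicts the maximality of $J$.
\end{pf}

\begin{lem}\label{link}
If $N\ge Am$ and $H$ is a $\frac1{100}$-expander, then $N<km^3$ and $H$ contains a fan.
\end{lem}
\begin{pf}
Suppose not. Put $d=m$ if $N\ge km^3$, and $d=m^{1-\gamma}$ otherwise. In both cases $N/(k d)\ge0.9m^\gamma$, and by Lemma \ref{layer} every layer $L\subseteq V(H)$ has $\alpha(L)\ge|L|/d$.

A {\it link} is a triple $(W,X,Y)$ of vertex sets with the following properties. We have $|W|\le m+6k$; the sets $X$ and $Y$ are layers of size at least $N/400$; and any distinct $x\in X$ and $y\in Y$ are joined by a path of length $m-2$ with interior in $W$. We first find a link in an arbitrary $\frac1{200}$-expander $H'\subseteq H$. Put
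\[
\theta=\frac N{200k}\ge\frac m{250},\qquad\rho=\lceil m^{\gamma/2}\rceil,\qquad K=\min\{k,2000\},
\]
and note that $\theta K\ge8m$.

We use the following growth step. Let $T\subseteq H'$ be a tree. Let $I\subseteq V(T)$ be an independent set of at most $k$ vertices, all at the same distance, at most $m/4$, in $T$ from some vertex. If $|T|\le\theta|I|/2$, then $N_{H'}[I]\setminus V(T)$ is a layer of size at least $\theta|I|/2$. It therefore contains an independent set of size $\rho|I|$.

A {\it double broom} is a path together with two disjoint independent $K$-sets, attached as leaves to its two ends. The growth step applied to one vertex gives a double broom whose path has length $0$. As long as the path has length at most $m$, we can apply the step to one of the leaf sets $I$. Some vertex of $I$ is adjacent to $K$ of the $\rho K$ new vertices. Keeping that vertex and these $K$ neighbors, and discarding the rest of $I$, lengthens the path by one.

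Let $h\ge0$ be the least integer with $K\rho^h\ge k$. Then $h\le m/10$, as $k\le m^{cm}$. Take a double broom whose path has length $m-6-2h$, with leaf sets $I_0$ and $I_0'$. Grow it at the two ends in turn by independent sets $I_i$ and $I_i'$ of size $y_i=\min\{k,K\rho^i\}$, for $1\le i\le h$. The growth step is always available, since when we choose $I_{i+1}$ or $I'_{i+1}$ the tree has at most $m+(4+\rho)y_i\le\theta y_i/2$ vertices. The vertex set $W$ of the final tree has size at most $m+6k\le\theta k/2$. Together with $X=N_{H'}[I_h]\setminus W$ and $Y=N_{H'}[I_h']\setminus W$, it forms a link.

In particular, $H$ has an independent $k$-set, so $|H|\ge N/100$. Put $\ell=2\cdot400^2$. Since $\ell(m+6k)\le N/400$, repeated use of Lemma \ref{clean} gives $\ell$ links $(W_i,X_i,Y_i)$ in $H$ with the sets $W_i$ pairwise disjoint. Each $X_i\times Y_i$ has at least $2N^2/\ell$ elements. By inclusion--exclusion, two of these products, say the first two, share at least $N^2/\ell^2$ elements. So $X_1\cap X_2$ and $Y_1\cap Y_2$ are layers of size at least $N/\ell^2\ge2kd$, and they contain disjoint independent $k$-sets $I$ and $I'$ respectively.

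By \eqref{P}, some $x\in I$ and $y\in I'$ have a common neighbor $w$. One of $W_1$ and $W_2$ avoids $w$, and the corresponding path from $x$ to $y$ completes a $C_m$. This is a contradiction.
\end{pf}

\begin{lem}\label{sep}
Every $\frac1{50}$-expander $H$ has a nonempty vertex set $S$ with $|S|\le Am$ and $|\partial_HS|\le\eta m/2$.
\end{lem}
\begin{pf}
If $N<Am$, take $S=V(H)$. Otherwise Lemma \ref{link} gives $N<km^3\le m^{4cm}$. Fix a maximal family of disjoint fans in $H$. Say it has $s$ members, covering a set $W$, and write $U_F$ for the rim of a member $F$. By Lemma \ref{link}, $H-W$ contains no $\frac1{100}$-expander. Lemma \ref{clean} then gives $|W|>N/200$ or $|W|\ge|H|/2$. In either case
\begin{equation}\label{cover}
|H|\le400su.
\end{equation}
Put $\ell_0=\lceil8m/u\rceil$, $\ell_1=m/(10R)$ and $\kappa=m^{1/8}$.

\medskip
{\em Claim.} Let $F_1,\dots,F_\ell$ be distinct fans of the family, with $\ell_0\le\ell\le\ell_1$. There are no disjoint paths $P_1,\dots,P_\ell$ of length at most $2R$, avoiding the centers of these fans, such that $P_i$ joins $U_{F_i}$ to $U_{F_{i+1}}$ for each $i$ modulo $\ell$.

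\medskip
Such paths would have at most $3R\ell$ vertices in total, so at least $\ell/2$ of the rims would contain at most $6R$ of their vertices. The rest of such a rim splits into at most $g-1$ subpaths. By stringing parts of these subpaths together through centers, we can join the two path ends belonging to that fan by a path of any length in $[4,u/2]$. (Starting a new subpath adds two to the length. The skipped value is obtained by omitting one vertex of the longest subpath, which we use first.) In the other fans we join the two ends through one center. Since $(2R+4)\ell\le m\le\frac\ell2\lfloor\frac u2\rfloor$, we obtain a $C_m$. This proves the claim.

We also record a consequence of Lemma \ref{sparse}(iii) with $\lambda=m^{0.01}$. A graph on $\nu\le2N$ vertices with no cycle of length in $[2\ell_0,\ell_1]$ has at most $\kappa\nu$ edges.

Take a maximal family of disjoint paths in $H$ of length at most $2R$ which avoid all centers and join the rims of two different fans, with no pair of fans joined twice. It defines a graph $\Gamma$ on the fans. By the claim, $\Gamma$ has at most $\kappa s$ edges and contains no $K_{\ell_0}$. Let $Z$ consist of all centers and all vertices of these paths, so that $|Z|=O(\kappa s)$. Let $B_F$ be the set of vertices within distance $R$ of $U_F\setminus Z$ in $H-Z$. If $F\ne F'$ and $B_F$ meets $B_{F'}$, then $FF'$ is an edge of $\Gamma$ by maximality. Hence each vertex lies in fewer than $\ell_0$ of the sets $B_F$.

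Next take a maximal family $\mathcal P$ of disjoint paths in $H-Z$, of lengths between $0$ and $R-1$, carrying distinct labels $(F,z)$. Here $z\in Z$ is not a center of $F$, and the path runs from $U_F$ to a neighbor of $z$. Call each fan {\it active} independently with probability $1/2$. For some outcome, at least a quarter of the labels $(F,z)$ are such that $F$ is active and $z$ is not a center of an active fan. These labels form a bipartite graph between the fans and $Z$. A cycle of length $2\ell$ in it, with $\ell_0\le\ell\le\ell_1$, would contradict the claim. Thus $|\mathcal P|\le4\kappa(s+|Z|)$, and the set $Z'$ covered by $\mathcal P$ has size $O(\kappa^2s)$.

Using \eqref{cover}, we have
\[
\sum_F|B_F|\le\ell_0|H|\le3600sm,\qquad
\sum_F\big(|U_F\cap Z|+|B_F\cap Z'|\big)=O(\kappa^3s).
\]
So some fan $F$ has $|B_F|\le Am$ and $|U_F\cap Z|+|B_F\cap Z'|\le\sqrt m$. Let $S_i$ be the set of vertices within distance $i$ of $U_F\setminus(Z\cup Z')$ in $H-Z-Z'$. Then $\emptyset\ne S_0\subseteq\dots\subseteq S_R\subseteq B_F$, so $|S_{i+1}\setminus S_i|\le Am/R=\eta m/4$ for some $i<R$.

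The neighbors of $S_i$ in $Z'$ lie in $B_F$. By the maximality of $\mathcal P$, a neighbor $z\in Z$ of $S_i$ is either a center of $F$ or occurs in a label $(F,z)$, and there are at most $|B_F\cap Z'|$ such labels. Hence $|\partial_HS_i|\le\eta m/4+2\sqrt m+g\le\eta m/2$.
\end{pf}

\begin{lem}\label{closed}
Every $\frac1{50}$-expander $H$ with $\delta(H)\ge0.6m$ contains a core $Q$ with $|\partial_HQ|\le\eta m$.
\end{lem}
\begin{pf}
Start with the set $Q=S$ from Lemma \ref{sep}. While $Q$ is not $3$-connected, delete at most two vertices separating it and pass to a smallest component. Each step at least halves $|Q|$ and adds at most two vertices to $\partial_HQ$. Also $\delta(Q)\ge0.59m$ as long as $|\partial_HQ|\le\eta m$. So after $O(1)$ steps we reach a $3$-connected set $Q$ with $|\partial_HQ|\le\eta m$. We are done if $|Q|\le M$.

Otherwise Fact \ref{f1} shows that $m$ is odd and $Q$ is bipartite. Both classes have at least $0.59m$ vertices. If $k>0.59m$, then a set $I$ of $\lceil m/2\rceil$ vertices from one class has $|N_H[I]|=\Omega(m^2)$, whereas $|N_H[Q]|\le(A+1)m$. So each class contains an independent $k$-set. By \eqref{P}, there are vertices $y$ and $y'$ in different classes with a common neighbor $w$, which must lie outside $Q$.

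In $Q$, delete the edge $yy'$ if it is present, and identify $y$ with $y'$. The resulting graph is $2$-connected and not bipartite, so it contains $C_{m-2}$ by Fact \ref{f1}. As this cycle is odd, it comes from a path of length $m-2$ between $y$ and $y'$ in $Q$. Adding $w$ gives a $C_m$, a contradiction.
\end{pf}

We can now state the decomposition.

\begin{lem}\label{dec}
Put $\theta=0.7D/k$. There is a partition $V(G)=W_1\cup\dots\cup W_\ell$ such that, with $H_i=W_i\cup\dots\cup W_\ell$, each $W_i$ has one of the following two types.

\smallskip
{\rm Type 1:} $W_i=N_{H_i}[J_i]$ for a nonempty independent set $J_i$, and $|W_i|\le\theta|J_i|$.

{\rm Type 2:} $|W_i|\le M$, and $W_i$ contains a core $Q_i$ with $\delta(Q_i)\ge0.58m$, $N_{H_i}[Q_i]\subseteq W_i$ and $|W_i\setminus Q_i|\le3\eta m$.

\smallskip\noindent
Moreover, the sets $J_i$ of type 1 have fewer than $k$ vertices in total, and the sets $W_i\setminus Q_i$ of type 2 have at most $6\eta N$ vertices in total.
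\end{lem}
\begin{pf}
The last bound is automatic, since each $|Q_i|\ge0.58m$. Suppose that $W_1,\dots,W_{i-1}$ have been chosen and that the remaining graph $H$ is nonempty. Let $J$ be the union of the independent sets of type 1 chosen so far, and assume $|J|<k$. For every independent $I\subseteq V(H)$, the set $J\cup I$ is independent and
\begin{equation}\label{JI}
|N[J\cup I]|\le\theta|J|+|N_H[I]|+6\eta N.
\end{equation}
Suppose that $I$ is a single vertex of degree less than $0.6m$ in $H$, or a set witnessing that $H$ is not a $\frac1{50}$-expander. Then $|N_H[I]|\le\theta|I|$. The right side of \eqref{JI} is at most $\theta k+N/50+6\eta N<D$, so $|J\cup I|<k$. We may therefore take $J_i=I$.

If there is no such $I$, let $Q$ be given by Lemma \ref{closed}. Take a maximal family of disjoint cherries on $Q$ in $H$, with apex set $X$, and put $W_i=Q\cup X$. Then $|W_i|\le M$ by Fact \ref{f2}(ii). Each vertex of $\partial_HQ\setminus X$ has at most one neighbor in $Q$ outside the cherries. Deleting these neighbors and the ends of the cherries removes at most $2\eta m$ vertices from $Q$ and leaves the required core $Q_i$.
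\end{pf}

For a set $W_i$ of type 2, let $J_i$ consist of one vertex of $Q_i$. Three facts follow from the definitions. The union of all the sets $J_i$ is independent. We have $N[J_i]\subseteq W_1\cup\dots\cup W_i$. Finally, a core $Q_i$ has no neighbor in any $J_h$ or $Q_h$ with $h\ne i$.

\subsection{Proof of Theorem \ref{t1}}

Let $N=\max\{2(n+k)-1,n+kM\}$. Suppose that $G$ is a $C_m$-free graph on $N$ vertices whose complement contains no $B_n^{(k)}$. Then $G$ is $(k,D)$-admissible with $D=N-n+1>kM$. Apply Lemma \ref{dec} and put
\[
\lambda=\max\{M,\ \theta+3\eta m\}<D/k.
\]
Since $|W_i|\le\lambda|J_i|$ for all $i$ and $N\ge D$, there is a least $i$ for which $|J_1|+\dots+|J_i|=k+e$ with $e\ge0$.

If $e=0$, then $I=J_1\cup\dots\cup J_i$ has $|N[I]|\le\lambda k<D$, a contradiction. If $e>0$, then $W_i$ is of type 1 and $e<|J_i|$. The sets of type 1 contribute fewer than $k$ vertices, so more than $e$ of $W_1,\dots,W_i$ are of type 2. Remove from $J_1\cup\dots\cup J_i$ the vertices belonging to $e$ of these. The resulting independent $k$-set $I$ has no neighbor in the $e$ corresponding cores. Hence
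\[
|N[I]|\le\lambda(k-|J_i|)+\theta|J_i|+3\eta me\le\lambda k<D,
\]
which is again a contradiction.\hfill$\Box$

\medskip
We shall use the case $n=1$ in the following form. If $F$ is $C_m$-free and $\alpha(F)\le m^{cm}$, then
\begin{equation}\label{cc}
|F|\le M\alpha(F).
\end{equation}

\subsection{Proof of Theorem \ref{t2}}

Note that $p+\sigma=\lfloor(n-1)/(m-2)\rfloor$. For the lower bound, take $p+k$ disjoint copies of $K_M$ and mark one vertex in each. Add a set $Z$ of $b$ new vertices, each joined to all marked vertices. Make $Z$ a clique if $b\le M/2$. Otherwise leave $Z$ independent, and note that $b\le\sigma$ in this case.

The subgraph formed by $Z$ and the marked vertices has no cycle longer than $M$ in the first case, and is bipartite in the second. So the whole graph is $C_m$-free. An independent $k$-set avoiding $Z$ has at most $pM+b\le n-1$ common non-neighbors. An independent $k$-set with $i\ge1$ vertices in $Z$ has at most $(p+1)(m-2)$ common non-neighbors in the first case, and at most $(p+i)(m-2)+b-i$ in the second. Both numbers are at most $(p+\sigma)(m-2)\le n-1$. Together with $K_{n+k-1,n+k-1}$, this proves the lower bound.

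If $b=q$, the upper bound is Theorem \ref{t1}. So assume $b<q$. Then $\sigma\le b<m-2$, which gives $t:=p+1\le m^2$ and $n\le m^3$. We must show that $r(B_n^{(k)},C_m)\le N$, where
\[
N=(p+k)M+b+1.
\]
It suffices to do this for $k\le4m^6$. Indeed, let $k>4k_0$ with $k_0=m^6$, and put $n'=(p+k_0)M+b+1$. By Theorem \ref{t1}, a $C_m$-free graph on $N$ vertices has an independent $(k-k_0)$-set with $n'$ common non-neighbors, and we apply the result for $k_0$ to these.

Suppose then that $m^6\le k\le4m^6$, and that $G$ is a $C_m$-free graph on $N\le m^8$ vertices whose complement contains no $B_n^{(k)}$. Every independent $k$-set $I$ has $|N[I]|\ge N-n+1>(k-1)M$. If $I$ is independent with $|I|\le k/2$, then Theorem \ref{t1} applied to $G-N[I]$ gives $N-|N[I]|\le n-1+(k-|I|)M$. Therefore
\begin{equation}\label{E}
|N[I]|>(|I|-1)M\quad\text{for every independent $I$ with }|I|\le k/2.
\end{equation}

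\step{Step 1: Pieces}

Let $F$ be an induced subgraph of $G$. A {\it piece} of $F$ is a core $P\subseteq V(F)$ with $|P|\ge0.99m$ such that
\begin{equation}\label{star}
|N_F[P]|\le M-d
\end{equation}
whenever $G$ has $d\ge0$ disjoint cherries on $P$ with apexes outside $F$.

\begin{lem}\label{piece}
Let $1\le h\le k$. Suppose that $(1-\eta)hm\le|F|\le(1+\eta)hm$, and that $|N_F[I]|\ge(1-\eta)hm$ for every independent $h$-set $I$ of $F$. Then $F$ has at least $0.99h$ disjoint pieces with no edges between them.
\end{lem}
\begin{pf}
The graph $F$ is $(h,(1-\eta)hm)$-admissible, so we may apply Lemma \ref{dec} to it. Let $e<h$ be the total size of the sets $J_i$ of type 1. Choose $h-e$ of the cores of type 2, or all of them if there are fewer, and rename them $Q_1,\dots,Q_s$. Then
\[
(1-\eta)hm\le0.7me+6\eta|F|+\sum_{i=1}^s|Q_i|.
\]
Indeed, the right side bounds $|N_F[I]|$ for an independent $h$-set $I$ if $s=h-e$, and it bounds $|F|$ otherwise. As $\sum|Q_i|\le(h-e)m$, we get $e\le28\eta h$, and then $\sum|Q_i|\ge(1-28\eta)hm$. So the set $U=V(F)\setminus\bigcup Q_i$ has at most $29\eta hm$ vertices.

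For each $i$, take a maximal family of disjoint cherries on $Q_i$ in $F$, with apex set $X_i\subseteq U$. Let $Y_i$ be the set of vertices of $Q_i$ outside these cherries which have a neighbor in $U\setminus X_i$. By maximality, no two vertices of $Y_i$ share such a neighbor. So there is a matching of size $|X_i|+|Y_i|$ between $Q_i$ and $U$. Lemma \ref{girth} gives
\[
\sum_i(|X_i|+|Y_i|)\le1.1(h+|U|)\le33\eta hm.
\]
Obtain $P_i$ from $Q_i$ by deleting $Y_i$ and the ends of the cherries. Then $\sum|P_i|\ge(1-94\eta)hm$, so at least $0.99h$ of the sets $P_i$ have size at least $0.99m$. These sets are cores. Since $N_F[P_i]\subseteq Q_i\cup X_i$, Fact \ref{f2}(ii) applied to $Q_i$ gives \eqref{star}.
\end{pf}

\step{Step 2: Bricks}

A {\it brick} is a set $K$ of $M$ vertices, at least $0.99m$ of which satisfy $N[v]=K$. We call these vertices {\it private}. Every brick is a core.

Lemma \ref{piece} gives at least $0.99k$ pieces of $G$. By \eqref{E}, fewer than $M$ of them contain a vertex $v$ with $|N[v]|<M$. For each other piece $P$, the set $N[P]$ is a brick. A maximal disjoint subfamily of these bricks omits fewer than $M$ of them. Otherwise, private vertices from $M$ omitted bricks and from at most $M$ selected bricks meeting them would violate \eqref{E}.

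We can therefore fix $s=\lceil0.98k\rceil$ disjoint bricks, and from now on we consider only these. Let $B_0$ be the set of remaining vertices and put $j=k+t-s$. Then
\[
1\le j\le0.03k,\qquad|B_0|=(j-1)M+b+1.
\]
We say that a set {\it touches} a brick if it has a neighbor in it. By Fact \ref{f2}(ii), there is no cherry on a brick. So if $z$ bricks each contain two vertices of $\partial Y$, where $Y\subseteq B_0$, then Lemma \ref{girth} gives $2z\le1.1(z+|Y|)$. That is,
\begin{equation}\label{roots}
\text{all but at most $2|Y|$ bricks contain at most one vertex of $\partial Y$.}
\end{equation}

We claim that
\begin{equation}\label{alpha}
\alpha(B_0)\le j+\sigma-1.
\end{equation}
Otherwise take an independent set $J\subseteq B_0$ of size $j+\sigma$. By \eqref{roots}, we can choose $t+\sigma$ bricks with at most one vertex of $\partial J$ each. Adding to $J$ a private vertex from every other brick gives an independent $k$-set. It has at least $(t+\sigma)(m-2)\ge n$ common non-neighbors, a contradiction.

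By \eqref{cc} we have $\alpha(B_0)\ge j$. Hence $\sigma\ge1$, and since $b<q$,
\begin{equation}\label{b}
b=\max\{\sigma,M/2\}.
\end{equation}

\step{Step 3: Shrinking the remainder}

Call an independent set $J\subseteq B_0$ {\it good} if $|J|<j$ and $|N[J]\cap B_0|\le M|J|$. For a good set $J$, put $h=j-|J|$ and $B=B_0\setminus N[J]$. By \eqref{cc} and \eqref{alpha},
\begin{equation}\label{B}
(h-1)M+b+1\le|B|\le M\alpha(B),\qquad h\le\alpha(B)\le h+\sigma-1.
\end{equation}
We shall find a good set $J$ with $h<3m/\eta$ which touches at most $k/4$ bricks. We start from $J=\emptyset$ and enlarge it in rounds. Each round multiplies $h$ by at most $3/4$ and touches at most $h+1+2k/m+2M$ new bricks. The sum of these bounds over all rounds is at most $4j+o(k)<k/4$, so it is enough to describe one round.

Let $h\ge3m/\eta$. By \eqref{B} we have $|B|\ge(1-\eta)\alpha(B)m$, and a largest independent set of $B$ dominates $B$. So Lemma \ref{piece} applies with parameter $\alpha(B)$. Take $\ell=\lceil h/2\rceil$ of the resulting pieces of $B$.

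Choose a maximal family of bricks, called {\it bridges}, each equipped with two edges to two different pieces, so that all these edges have distinct ends in the pieces. By Lemma \ref{girth} there are at most $2\ell$ bridges. Hence at least $\ell/2$ pieces contain at most eight ends of these edges, and we keep only such pieces $P$. Let $P'$ be $P$ without these ends, and let $s_P$ be the number of bricks other than bridges touched by $P'$. By maximality, $\sum s_P\le s\le k$.

For each $P$, take a maximal family of disjoint cherries with ends in $P'$ and apexes in bricks, and let $d_P$ be its size. By \eqref{star}, $|N_B[P]|\le M-d_P$, and so $d_P\le0.01m$. Thus at least $m/2$ vertices of $P'$ lie outside these cherries. By maximality and Fact \ref{f2}(i), a brick containing no apex is touched by at most one of these vertices. So one of them, say $v_P$, touches at most $d_P+2s_P/m$ bricks other than bridges.

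We claim that $\sum d_P<M$. Otherwise add to $J$ the vertices $v_P$ of a subfamily with $M\le\sum d_P\le2M$. This respects the bound for the round, so the new set touches at most $k/4$ bricks. Add a private vertex of each of them. The result is an independent set $I$ with $|I|\le j+k/4\le k/2$ and $|N[I]|\le M|I|-M$, contrary to \eqref{E}. The claim follows, and adding all the vertices $v_P$ to $J$ completes the round.

\step{Step 4: Completing the proof}

Fix the set $J$ from Step 3, together with its $h$ and $B$. By \eqref{B}, $|B|=O(m^2)$. By \eqref{roots}, at least $k/2$ bricks are not touched by $J$ and contain at most one vertex of $\partial B$. In each of them choose a {\it root} so that no other vertex of the brick lies in $\partial B$. For every set $T$ of at least $t$ roots,
\begin{equation}\label{K}
\alpha(B\setminus\partial T)\le h-1\qquad\text{and}\qquad|B\cap\partial T|\ge b+1>M/2.
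\end{equation}
To see this, we may assume $|T|=t$. An independent $h$-set in $B\setminus\partial T$, together with $J$ and a private vertex of each brick missing $T$, would be an independent $k$-set with at least $tM\ge n$ common non-neighbors. This proves the first inequality. The second follows from \eqref{cc}, \eqref{b} and \eqref{B}.

By \eqref{B}, $B$ contains an independent $h$-set, and by \eqref{K} all but fewer than $t$ roots have a neighbor in it. So some vertex $y\in B$ is adjacent to at least $(k/2-t)/h=\Omega(m^5)$ roots. Start with these roots. Whenever a vertex of $B$ is adjacent to some but fewer than $t+m$ of the remaining roots, discard its neighbors among them. In total we discard at most $|B|(t+m)=O(m^4)$ roots, so a nonempty set $T$ remains. Put $Z=B\cap\partial T$. Each vertex of $Z$ has at least $t+m$ neighbors in $T$, and $y$ is adjacent to all of $T$.

\medskip
{\em Claim.} For $2\le i\le M/2$, any two distinct vertices $z,z'\in Z$ are joined by a path of length $2i$ inside $Z\cup T$.

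\medskip
We may assume $z\ne y$. Grow a path from $z$ which alternates between $Z$ and $T$ and avoids $y$ and $z'$. Its current end in $Z$ has at least $t$ unused neighbors in $T$. By \eqref{K}, we can extend the path by two edges as long as at most $M/2$ vertices of $Z$ are used or forbidden. So we can reach length $2i-4$ if $z'\ne y$, and length $2i-2$ if $z'=y$. Now go to $y$ through an unused root and, if $z'\ne y$, on to $z'$ through another. This proves the claim.

Taking $i=M/2$ shows that $Z$ is independent. Let $J'\subseteq B\setminus Z$ be an independent set which is maximal subject to $|N_B[J']|\le M|J'|$. Put
\[
H=B\setminus N[J'],\qquad F=H\setminus Z,\qquad h'=h-1-|J'|.
\]
By \eqref{K}, $0\le\alpha(F)\le h'$. By \eqref{B}, $|H|\ge h'M+b+1$ and $|H\cap Z|\le\alpha(H)\le h'+\sigma$. Using \eqref{b} and \eqref{cc}, we obtain
\[
h'(m-2)<|F|\le h'M.
\]
So $h'\ge1$. Every independent $h'$-set of $F$ dominates $F$, and Lemma \ref{piece} gives a piece $P$ of $F$.

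There are no two disjoint edges between $P$ and $Z$. Otherwise the claim with $i=\lfloor m/4\rfloor$, together with a path of length $m-2-2i$ in $P$, would give a $C_m$. Hence either some $v\in P$ has no neighbor in $Z$, or $P$ has exactly one neighbor in $Z$ and this neighbor is adjacent to all of $P$. Apply \eqref{star} with $d=0$ in the first case and with $d=1$ in the second. In both cases we find $v\in P$ with $|N_H[v]|\le M$. Then $J'\cup\{v\}$ contradicts the maximality of $J'$, and Theorem \ref{t2} follows.\hfill$\Box$

\medskip\noindent
{\bf Remark 3.} Some lower bound on $k$ is necessary in Theorem \ref{t2}. Let $n=m-2$ and arrange $k+1$ cliques in a chain, so that consecutive cliques share one vertex and each clique has $n-1$ vertices of its own. This gives $r(B_n^{(k)},C_m)\ge(k+1)(m-2)$, which exceeds the value in Theorem \ref{t2} when $2\le k<m-3$ and $m$ is large. We expect that the condition $k\ge m^6$ can be relaxed to $k\ge Cm$, but we have not proved this.

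\end{document}
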